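\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{rmkk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Identifying the semistable locus of bundles via Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20 (primary), 14D23, 14H60 (secondary)}
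\keywords{Principal bundles; semistability; schematic moduli space; Hecke curves}

\begin{abstract}
Wei\ss mann and Zhang proved that an open substack of the stack of principal
bundles over a curve contains no unstable bundle if its adequate moduli space
is a scheme. We give a short proof, uniform in the reductive group, the genus
and the characteristic. It replaces the computation of the Picard group of the
stack by one explicit family of bundles over the projective line.
\end{abstract}

\maketitle

\section{Introduction}

Semistability is usually imposed on bundles so that geometric invariant theory
can produce a moduli scheme. Wei\ss mann and Zhang showed that the condition is
in fact forced by the existence of such a scheme.

To state their result, fix an algebraically closed field $k$ of any
characteristic, a smooth projective connected curve $C$ of any genus, and a
connected reductive group $G$ over $k$. Write $\Bun_G$ for the stack of
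principal $G$-bundles over $C$ and $\Bun_G^{ss}$ for its semistable locus.

\begin{thmx}[{\cite[Theorem 2.1]{WZ}}]\label{A}
The open substack $\Bun_G^{ss}$ has an adequate moduli space which is a scheme,
and it contains every open substack of $\Bun_G$ with this property.
\end{thmx}

In characteristic $0$ adequate moduli spaces are the same as good ones, and
this is \cite[Theorem A]{WZ}. The first assertion is the classical construction
of the moduli space. It is quoted in \cite{WZ} and we quote it too. What has to
be proved is the second assertion.

The proof in \cite{WZ} lists the line bundles over $\Bun_G$ and compares each
with the determinant of cohomology, whose stability condition was computed by
Heinloth \cite{Hei}. For almost simple, simply connected groups the list is
Faltings' theorem $\mathrm{Pic}(\Bun_G)\cong\mathbf{Z}$ \cite{Fal}. For other
groups, moduli spaces and stability are first transported along a central
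isogeny to a product of twisted stacks, whose Picard groups were found by
Biswas and Hoffmann \cite{BH}. Later, Fernandez Herrero, Wei\ss mann and Zhang
\cite[Theorem 1.4]{FWZ} obtained a version for separated weak topological
moduli spaces in genus at least $2$ from their theory of schematic fibers.

We use no Picard group, no determinant of cohomology and no change of the group
$G$. Theorem \ref{A} is reduced in a few lines to the following statement,
which we prove directly.

\begin{thmx}\label{B}
Let $s$ be a section of a line bundle $\cL$ over $\Bun_G$. If the non-vanishing
locus of $s$ is quasi-compact, then it is contained in $\Bun_G^{ss}$.
\end{thmx}

The idea is as follows. A maximal torus $T$ acts on the fiber of $\cL$ at a
$T$-bundle of degree $d$ by a character $w(d)$. For each simple root $\alpha$,
a projective line of Hecke modifications joins degree $d$ to degree
$d+\alpha^\vee$. If $c_\alpha$ is the degree of $\cL$ on this line, then
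$w(d)-w(d+\alpha^\vee)=c_\alpha\alpha$, and the reflection in $\alpha$ turns
this into
\[
\langle\alpha^\vee,w(d)\rangle=-c_\alpha\langle d,\alpha\rangle .
\]
Quasi-compactness forces $c_\alpha>0$. The easy half of the Hilbert--Mumford
criterion then becomes the inequality that defines semistability.

\begin{rmkk}
Several ingredients come from earlier work. Passing from a moduli scheme to a
section of a line bundle, and then to weights, is also the starting point of
\cite{WZ}, following \cite[Theorem 11.14]{Alp13}. Our proof of Lemma
\ref{divisor} is the argument of \cite[\S2.1]{FWZ}. Lemma \ref{HM} is Mumford's
inequality in the stack-theoretic form of \cite{Hei,HL}. Hecke curves go back
to Narasimhan and Ramanan \cite{NR}. For principal bundles they are the
familiar root curves in the affine Grassmannian (compare \cite{Fal} and
\cite[\S4]{WW}), and comparing weights at the two ends of an invariant curve is
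a standard device. Finally, that $w(d)$ is governed by an invariant bilinear
form is part of the description of $\mathrm{Pic}(\Bun_G)$ in
\cite[Theorem 5.3.1]{BH}. The point of this note is that the weight formula and
the positivity of $c_\alpha$ can be read off from Hecke curves alone, and that
they suffice.
\end{rmkk}

The note is organized as follows. In \S\ref{schematic} we list the facts that
we quote and deduce Theorem \ref{A} from Theorem \ref{B}. In \S\ref{hecke} we
prove Theorem \ref{B}. The results of \cite{WZ} on separated moduli spaces are
not considered here.

\subsection*{Notation}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$. Let
$\Delta$ be the set of simple roots, the roots of $B$ being positive, and let
$Q^\vee\subseteq X_*(T)$ be the coroot lattice. The sum $2\rho$ of the positive
roots satisfies $\langle\alpha^\vee,2\rho\rangle=2$ for $\alpha\in\Delta$. We
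call $\lambda\in X_*(T)_{\mathbf{Q}}$ \emph{dominant} if
$\langle\lambda,\alpha\rangle\ge0$ for all $\alpha\in\Delta$, and
\emph{strictly dominant} if all these inequalities are strict.

Structure groups act on the right. For a $B$-bundle $\cP$ over $C$, let $\cP_G$
be the induced $G$-bundle and $\cP_T$ the bundle induced along $B\to T$. The
\emph{degree} $d\in X_*(T)$ of $\cP$ is defined by
$\langle d,\chi\rangle=\deg(\cP\times^Bk_\chi)$ for $\chi\in X^*(B)=X^*(T)$. We
also regard $T$-bundles as $B$-bundles. Since $B$ is a successive extension of
copies of $\mathbf{G}_a$ and $\Gm$, every $B$-bundle is Zariski-locally
trivial.

A $G$-bundle $\cE$ is \emph{semistable} if $\deg(\cE_P\times^P\Lie(P))\le0$ for
every reduction $\cE_P$ of $\cE$ to a parabolic subgroup $P\supseteq B$.

\section{Schematic moduli spaces}\label{schematic}

In this section we prove the following form of the maximality assertion,
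assuming Theorem \ref{B}.

\begin{thm}\label{main}
If an open substack $\sU\subseteq\Bun_G$ admits an adequately affine morphism
$\pi\colon\sU\to U$ to a scheme, then $\sU\subseteq\Bun_G^{ss}$.
\end{thm}

\subsection{Standard facts}
Apart from textbook material we use only the following.
\begin{enumerate}
\item[(F1)] The stack $\Bun_G$ is algebraic, smooth over $k$, and has affine
diagonal (see \cite[Proposition 4.1]{Hof} and \cite{Wan}).
\item[(F2)] By definition, the morphism to an adequate moduli space is
adequately affine, and adequately affine morphisms are quasi-compact. They
include the affine morphisms and are closed under composition. An adequately
affine morphism of schemes is affine (see \cite[Definitions 4.1.1 and 5.1.1,
Proposition 4.2.1, Theorem 4.3.1]{Alp14}).
\item[(F3)] If $S'$ is an affine open subscheme of a noetherian affine scheme
$S$, then every irreducible component of $S-S'$ has codimension at most $1$
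(see \cite[Tag 0BCU]{Sta}).
\item[(F4)] A principal bundle over $C$ under a connected reductive group has a
reduction to a Borel subgroup (see \cite[Theorem 1]{DS}).
\item[(F5)] The substack $\Bun_G^{ss}$ is open and has a schematic adequate
moduli space (see \cite[Corollary 3.4.3]{GLSS} or \cite[Theorem 3.2.3]{HS}).
\end{enumerate}
The moduli space in (F5) plays no role in the proof of maximality.

\subsection{Proof of Theorem \ref{A}}

\begin{lem}\label{divisor}
In the situation of Theorem \ref{main}, let $\sV$ be the preimage of an affine
open subscheme of $U$. Then $\sV$ is quasi-compact, and it is the non-vanishing
locus of a section of a line bundle over $\Bun_G$.
\end{lem}

\begin{proof}
It is quasi-compact because $\pi$ is. Let $S\to\Bun_G$ be a smooth morphism
from an affine scheme. It is an affine morphism by (F1). Hence the composition
$S\times_{\Bun_G}\sU\to\sU\to U$ is affine by (F2), and
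$S\times_{\Bun_G}\sV$ is an affine open subscheme of $S$. By (F3), every
irreducible component of $\Bun_G-\sV$ has codimension at most $1$.

Since $\Bun_G$ is smooth, on each connected component that meets $\sV$ the
reduced complement of $\sV$ is therefore an effective Cartier divisor $D$,
possibly empty. There we take $\cO(D)$ with its canonical section. On the other
components we take the zero section of $\cO$.
\end{proof}

The substacks $\sV$ of Lemma \ref{divisor} cover $\sU$, and each of them lies
in $\Bun_G^{ss}$ by Theorem \ref{B}. This proves Theorem \ref{main}. Together
with (F2) and (F5) it gives Theorem \ref{A}. \qed

\subsection{Arbitrary base fields}
The maximality assertion holds over any field $k_0$, for $C$ geometrically
connected, as was also observed in \cite{WZ}. Indeed, if $\sU\to U$ is a
schematic adequate moduli space, then $\sU_{\bar k_0}\to\sU\to U$ is adequately
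affine by (F2). So Theorem \ref{main} applies to $\sU_{\bar k_0}$, and
semistability is tested over $\bar k_0$.

\section{Weights and Hecke curves}\label{hecke}

Throughout this section $\cL$ is a line bundle over $\Bun_G$ and $s$ is a
section of $\cL$. Quasi-compactness enters only through Lemma \ref{positive}.

\subsection{Weights}\label{weights}
Let $\cF$ be a $T$-bundle of degree $d$. As $T$ is commutative, it acts on
$\cF_G$ by the automorphisms
\begin{equation}\label{action}
h\cdot(eg)=ehg\qquad(h\in T,\ e\in\cF,\ g\in G).
\end{equation}
So $T$ acts by a character on the fiber of the total space of $\cL$ at $\cF_G$.
Characters are locally constant in families, and the $T$-bundles of degree $d$
form a connected stack, namely a product of stacks of line bundles of fixed
degree. Thus the character depends only on $d$, and we denote it by
$w(d)\in X^*(T)$.

\begin{lem}\label{weyl}
We have $w(\sigma d)=\sigma w(d)$ for every element $\sigma$ of the Weyl group.
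\end{lem}

\begin{proof}
Let $n\in N_G(T)(k)$ represent $\sigma$. Then $\cF n^{-1}\subseteq\cF_G$ is a
second reduction to $T$. Its transition functions are those of $\cF$ conjugated
by $n$, so it has degree $\sigma d$. Since
$h\cdot(en^{-1})=(en^{-1})\sigma(h)$, the automorphism defined by $h$ and $\cF$
is the one defined by $\sigma(h)$ and $\cF n^{-1}$. Hence
$w(\sigma d)(\sigma(h))=w(d)(h)$.
\end{proof}

We compute with weights as follows. Let a torus $H$ act linearly on $\bA^1$,
and consider an $H$-equivariant $G$-bundle over $C\times\bA^1$. Then $\cL$
pulls back to an equivariant line bundle over $\bA^1$, and $s$ to an invariant
section. Let $\nu$ be a nowhere vanishing section of this line bundle, and let
$\theta$ be the character of its fiber at $0$. A unit on $H\times\bA^1$ does
not depend on the second variable, so
\begin{equation}\label{frame}
h\cdot\nu(z)=\theta(h)\,\nu(h\cdot z)\qquad(h\in H,\ z\in\bA^1).
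\end{equation}

The first example is the \emph{Rees degeneration} of a $B$-bundle $\cP$
(compare \cite[1.F.b]{Hei}). Choose sections $e_i$ of $\cP$ over an open cover
$\{V_i\}$ of $C$, and write $e_j=e_ib_{ij}$. For a strictly dominant
$\lambda\in X_*(T)$, the cocycle $\lambda(z)b_{ij}\lambda(z)^{-1}$ extends to
$z=0$, where its value is the image of $b_{ij}$ in $T$. It defines a $B$-bundle
over $C\times\bA^1$ with sections $e_i(z)$ over $V_i\times\bA^1$, whose fibers
at $1$ and $0$ are $\cP$ and $\cP_T$.

\begin{lem}\label{HM}
Let $\cP$ be a $B$-bundle of degree $d$ with $s(\cP_G)\ne0$. Then
$\langle\lambda,w(d)\rangle\ge0$ for every dominant
$\lambda\in X_*(T)_{\mathbf{Q}}$.
\end{lem}

\begin{proof}
By continuity and scaling we may assume that $\lambda$ is strictly dominant and
integral. The rule $u\cdot e_i(z)=e_i(uz)\lambda(u)$ respects the cocycle and
makes the Rees degeneration $\Gm$-equivariant. At $z=0$ the group acts through
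$\lambda$ and \eqref{action}. Write the pullback of $s$ as $p(z)\nu(z)$, where
$p$ is a polynomial with $p(1)\ne0$. By \eqref{frame}, invariance gives
$p(u)=u^{\langle\lambda,w(d)\rangle}p(1)$. So the exponent is non-negative.
\end{proof}

\subsection{Hecke curves}
Let $\alpha\in\Delta$. Let $\varphi_\alpha\colon\mathrm{SL}_2\to G$ be the
corresponding homomorphism. Its restrictions to the upper unipotent, lower
unipotent and diagonal matrices are the root homomorphisms $u_\alpha$,
$u_{-\alpha}$ and the coroot $\alpha^\vee$.

Choose a point $x\in C(k)$, an open neighborhood $V$ of $x$, and a regular
function $t$ on $V$ with divisor $x$. Let $a$ be the coordinate on $\bP^1$, and
put $A_0=\bP^1-\{\infty\}$ and $A_\infty=\bP^1-\{0\}$. For $i\in\{0,\infty\}$
define $g_i\colon(V-\{x\})\times A_i\to G$ by
\[
g_0(a)=u_\alpha(a/t),\qquad g_\infty(a)=u_{-\alpha}(t/a)\,\alpha^\vee(1/t).
\]
Over $A_0\cap A_\infty$ we have
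\begin{equation}\label{matrix}
g_0^{-1}g_\infty
=\varphi_\alpha\left(
\begin{pmatrix}1&-a/t\\0&1\end{pmatrix}
\begin{pmatrix}1/t&0\\1/a&t\end{pmatrix}\right)
=\varphi_\alpha\begin{pmatrix}0&-a\\1/a&t\end{pmatrix},
\end{equation}
which is regular at $t=0$.

Now let $\cE$ be a $G$-bundle over $C$ with a section $e$ over $V$. Pull $\cE$
back to $(C-\{x\})\times\bP^1$, and extend it over $V\times A_i$ by declaring
$eg_i$ to be a section there. By \eqref{matrix} the two extensions glue to a
$G$-bundle over $C\times\bP^1$. We call the resulting morphism
$f\colon\bP^1\to\Bun_G$ the \emph{Hecke curve of type $\alpha$} of $(\cE,e)$
at $x$.

The same formulas apply to a $G$-bundle over $C\times S$ with a section over
$V\times S$, where $S$ is a connected variety. They give a morphism
$\bP^1\times S\to\Bun_G$. Consequently,
\begin{equation}\label{constant}
\deg(f^*\cL)\text{ is the same for all members $(\cE,e)$ of such a family.}
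\end{equation}

\begin{lem}\label{ends}
Let $\cP$ be a $B$-bundle of degree $d$, let $e$ be a section of $\cP$ over
$V$, and let $f$ be the Hecke curve of type $\alpha$ of $(\cP_G,e)$.
\begin{enumerate}
\item[(i)] We have $f(0)=\cP_G$ and $f(\infty)=\cP'_G$, where $\cP'$ is a
$B$-bundle of degree $d+\alpha^\vee$ which equals $\cP$ away from $x$.
\item[(ii)] We have $w(d)-w(d+\alpha^\vee)=\deg(f^*\cL)\,\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $g_0(0)=1$ and $g_\infty(\infty)=\alpha^\vee(1/t)$. Let $\cP'$ be
the extension of $\cP|_{C-\{x\}}$ for which $e\,\alpha^\vee(1/t)$ is a section
over $V$. For a character $\chi$, passing from $\cP$ to $\cP'$ multiplies the
local generator of the associated line bundle by
$t^{-\langle\alpha^\vee,\chi\rangle}$. This raises its degree by
$\langle\alpha^\vee,\chi\rangle$.

(ii) Form a Rees degeneration of $\cP$ with $(V,e)$ among the $(V_i,e_i)$. By
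\eqref{constant} we may replace $\cP$ by $\cP_T$. So assume that $\cP$, and
hence $\cP'$, is a $T$-bundle. Let $T$ act on $\bP^1$ by $h\cdot a=\alpha(h)a$
and on $\cP_G$ by \eqref{action}. Then
\[
h\cdot(eg_i(a))=ehg_i(a)=eg_i(h\cdot a)\,h\qquad(i=0,\infty),
\]
so the action extends across $x$ to the whole bundle over $C\times\bP^1$. At
$a=0$ and $a=\infty$ it is the action \eqref{action} for $\cP$ and $\cP'$
respectively. Thus $f^*\cL$ is $T$-equivariant, with characters $w(d)$ at $0$
and $w(d+\alpha^\vee)$ at $\infty$.

Put $c=\deg(f^*\cL)$. There are nowhere vanishing sections $\nu_i$ of $f^*\cL$
over $A_i$ with $\nu_\infty=a^c\nu_0$. By \eqref{frame} for $\nu_0$,
\[
h\cdot\nu_\infty(a)=a^c\,w(d)(h)\,\nu_0(h\cdot a)
=w(d)(h)\,\alpha(h)^{-c}\,\nu_\infty(h\cdot a).
\]
Evaluating the outer terms at $a=\infty$ gives
$w(d+\alpha^\vee)=w(d)-c\alpha$.
\end{proof}

By (ii), the integer $\deg(f^*\cL)$ depends only on $\alpha$ and $d$. We denote
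it by $c_\alpha(d)$.

\begin{prop}\label{formula}
The function $c_\alpha$ is constant on each coset of $Q^\vee$ in $X_*(T)$, and
\[
\langle\alpha^\vee,w(d)\rangle=-c_\alpha(d)\,\langle d,\alpha\rangle
\qquad\text{for all }d\in X_*(T).
\]
\end{prop}

\begin{proof}
Take $\cP$ and $e$ as in Lemma \ref{ends} and a point $y\in C-V$. For
$\beta\in\Delta$, form a Hecke curve of type $\beta$ at $y$, using any section
of $\cP$ near $y$. This family over $S=\bP^1$ is constant away from $y$, so $e$
is a section of it over $V\times S$. By Lemma \ref{ends} (i), at the points $0$
and $\infty$ of $S$ the section $e$ lies in $B$-reductions of degrees $d$ and
$d+\beta^\vee$. Now \eqref{constant} gives
$c_\alpha(d)=c_\alpha(d+\beta^\vee)$, which is the first claim.

It follows from Lemma \ref{ends} (ii) that
$w(d-n\alpha^\vee)=w(d)+n\,c_\alpha(d)\,\alpha$ for all $n\in\mathbf{Z}$. Take
$n=\langle d,\alpha\rangle$, so that $d-n\alpha^\vee$ is the reflection of $d$
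in $\alpha$. By Lemma \ref{weyl} the left-hand side equals
$w(d)-\langle\alpha^\vee,w(d)\rangle\alpha$. Comparing the two expressions
proves the formula.
\end{proof}

\begin{lem}\label{positive}
Suppose that the non-vanishing locus $\sV$ of $s$ is quasi-compact. If $\cP$ is
a $B$-bundle of degree $d$ with $\cP_G\in\sV$, then $c_\alpha(d)>0$ for all
$\alpha\in\Delta$.
\end{lem}

\begin{proof}
Suppose that $c_\alpha(d)\le0$, and let $f$ be as in Lemma \ref{ends}. Then
$f^*s$ is a non-zero section of a line bundle of degree at most $0$ over
$\bP^1$, so it vanishes nowhere. In particular $\cP'_G\in\sV$. Since
$c_\alpha(d+\alpha^\vee)=c_\alpha(d)$, we can repeat the argument. For every
$n\ge0$ we obtain a $B$-bundle $\cP^n$ of degree $d+n\alpha^\vee$ with
$\cP^n_G\in\sV$.

The adjoint bundle $\mathrm{ad}(\cP^n_G)$ has the subbundle
$\cP^n\times^B\Lie(B)$, of degree $\langle d,2\rho\rangle+2n$. By
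Riemann--Roch, $h^0(C,\mathrm{ad}(\cP^n_G))$ tends to infinity with $n$. But
$\cE\mapsto h^0(C,\mathrm{ad}(\cE))$ is upper semicontinuous, hence bounded on
the quasi-compact stack $\sV$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Both substacks in question are open, so it suffices to compare $k$-points. Let
$\cE$ be a $G$-bundle over $C$ with $s(\cE)\ne0$. Let $\cE_P$ be a reduction to
a parabolic subgroup $P\supseteq B$, with Levi subgroup $L\supseteq T$. Since
$P/B=L/(B\cap L)$, applying (F4) to the $L$-bundle $\cE_P/R_u(P)$ gives a
reduction of $\cE_P$ to $B$. Let $d$ be its degree. Then
\[
\deg(\cE_P\times^P\Lie(P))=\langle d,\chi\rangle,\qquad\chi:=2\rho-2\rho_L,
\]
where $2\rho_L$ is the sum of the positive roots of $L$. For $\beta\in\Delta$,
the number $\langle\beta^\vee,2\rho_L\rangle$ equals $2$ if $\beta$ is a root
of $L$ and is at most $0$ otherwise. Hence $\langle\beta^\vee,\chi\rangle\ge0$.

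The numbers $c_\alpha:=c_\alpha(d)$ are positive by Lemma \ref{positive}. Write
$\chi=\sum_{\alpha\in\Delta}n_\alpha\alpha$ and put
\[
\lambda:=\sum_{\alpha\in\Delta}\frac{n_\alpha}{c_\alpha}\,\alpha^\vee .
\]
Proposition \ref{formula} gives
\begin{equation}\label{dual}
\langle\lambda,w(d')\rangle=-\langle d',\chi\rangle
\qquad\text{for all }d'\in d+Q^\vee .
\end{equation}
For $\beta\in\Delta$, Lemma \ref{ends} (ii) and \eqref{dual} yield
\[
c_\beta\langle\lambda,\beta\rangle
=\langle\lambda,w(d)-w(d+\beta^\vee)\rangle
=\langle\beta^\vee,\chi\rangle\ge0,
\]
so $\lambda$ is dominant. By \eqref{dual} and Lemma \ref{HM},
\[
\deg(\cE_P\times^P\Lie(P))=\langle d,\chi\rangle
=-\langle\lambda,w(d)\rangle\le0 .
\]
Thus $\cE$ is semistable. \qed

\begin{thebibliography}{GLSS08}

\bibitem[Alp13]{Alp13}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
\textbf{63} (2013), 2349--2402.

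\bibitem[Alp14]{Alp14}
J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group
schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[BH10]{BH}
I.~Biswas and N.~Hoffmann, \emph{The line bundles on moduli stacks of principal
bundles on a curve}, Doc. Math. \textbf{15} (2010), 35--72.

\bibitem[DS95]{DS}
V.~G. Drinfeld and C.~Simpson, \emph{$B$-structures on $G$-bundles and local
triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

\bibitem[Fal03]{Fal}
G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur.
Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[FWZ24]{FWZ}
A.~Fernandez Herrero, D.~Wei\ss mann and X.~Zhang, \emph{Distinguishing
algebraic spaces from schemes}, arXiv:2411.07169.

\bibitem[GLSS08]{GLSS}
T.~L. G\'omez, A.~Langer, A.~H.~W. Schmitt and I.~Sols, \emph{Moduli spaces for
principal bundles in arbitrary characteristic}, Adv. Math. \textbf{219} (2008),
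1177--1245.

\bibitem[Hei17]{Hei}
J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and
applications to $\mathcal{G}$-bundles on curves}, \'Epijournal G\'eom.
Alg\'ebrique \textbf{1} (2017), Art.~11.

\bibitem[HL14]{HL}
D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory},
arXiv:1411.0627.

\bibitem[Hof10]{Hof}
N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve}, Affine flag
manifolds and principal bundles, Trends Math., Birkh\"auser, Basel, 2010,
155--163.

\bibitem[HS10]{HS}
J.~Heinloth and A.~H.~W. Schmitt, \emph{The cohomology rings of moduli stacks
of principal bundles over curves}, Doc. Math. \textbf{15} (2010), 423--488.

\bibitem[NR78]{NR}
M.~S. Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles.~I}, C.~P.
Ramanujam---a tribute, Tata Inst. Fund. Res. Studies in Math., vol.~8,
Springer, 1978, 291--345.

\bibitem[Sta]{Sta}
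The Stacks Project Authors, \emph{Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Wan11]{Wan}
Jonathan Wang, \emph{The moduli stack of $G$-bundles}, arXiv:1104.4828.

\bibitem[WW26]{WW}
Jianping Wang and Xueqing Wen, \emph{Stability of representation cohomology
sheaves on moduli spaces of bundles}, arXiv:2610.01481.

\bibitem[WZ23]{WZ}
D.~Wei\ss mann and X.~Zhang, \emph{A stacky approach to identifying the
semistable locus of bundles}, arXiv:2302.09245.

\end{thebibliography}

\end{document}
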